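\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amsfonts}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{definition}{\bf Definition}
\newtheorem{conjecture}{\bf Conjecture}
\newtheorem{corollary}{\bf Corollary}
\newcommand{\dd}{\,{\rm d}}

\begin{document}
\title{On Unique Crossing for Dirichlet Means and for Gamma Convolutions with Unequal Shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yu (2017) proved the unique crossing conjecture of Diaconis and Perlman for nonnegative combinations of iid gamma variables with shape $\alpha\geq 1$. We prove the stronger statement that the associated Dirichlet means cross exactly once, and we allow weights of either sign and unequal shapes. For nonnegative weights and $n\geq 4$ summands, unique crossing holds if and only if the shape attached to the largest weight is at least $1$ and the shapes attached to the two largest weights add up to at least $5/4$.
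\end{abstract}

\section{Introduction}
Let $X_i\sim{\rm gamma}(\alpha_i,1)$, $i=1,\ldots,n$, be independent, where $n\geq2$, and put $T=\sum_i X_i$ and $W_i=X_i/T$. The vector $W$ is Dirichlet and is independent of $T$. For a real weight vector $\theta$, always listed in increasing order, let $F_\theta$ and $H_\theta$ be the distribution functions of $\sum_i\theta_iX_i$ and of the Dirichlet mean $\sum_i\theta_iW_i$. We write $\eta\prec\theta$ if the sums
\begin{equation}\label{Delta}
\Delta_m\equiv\sum_{i=1}^m\alpha_i(\eta_i-\theta_i)
\end{equation}
satisfy $\Delta_m\geq0$ for $m<n$ and $\Delta_n=0$. For equal shapes this is ordinary majorization (Marshall, Olkin and Arnold 2011). The unique crossing conjecture (UCC) of Diaconis and Perlman (1990) is as follows.
\begin{conjecture}
Suppose $\alpha_1=\cdots=\alpha_n=\alpha$. For distinct nonnegative vectors $\eta\prec\theta$, the function $F_\theta-F_\eta$ has exactly one sign change, from $+$ to $-$.
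\end{conjecture}
Diaconis and Perlman settled several special cases. Yu (2017) proved the UCC for $\alpha\geq1$ and found examples with at least three crossings for each $\alpha<1$. To our knowledge this is the best result to date. Comparisons confined to the tails appear in Roosta-Khorasani and Sz\'ekely (2015) and, for weights of both signs, in Hallman (2024).

Since $F_\theta(x)=E\,H_\theta(x/T)$, total positivity shows that a single crossing of $H_\theta$ and $H_\eta$ implies a single crossing of $F_\theta$ and $F_\eta$. Diaconis and Perlman used this route in low dimensions. We show that the stronger statement about $H$ is true for all $n$ and all $\alpha\geq1$. When $\alpha=1$ it compares the volumes cut from a simplex by two moving hyperplanes. Our results do not need equal shapes, only one of the conditions
\begin{align*}
{\rm (A)}\qquad&\alpha_n\geq1,\qquad \alpha_{n-1}+\alpha_n\geq5/4;\\
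{\rm (B)}\qquad&\alpha_1,\ \alpha_n\geq1,\qquad \alpha_1+\alpha_2\geq2,\qquad \alpha_{n-1}+\alpha_n\geq2.
\end{align*}
The remaining shapes may be arbitrarily small. Under (B), both $H$ and $F$ cross exactly once for all real weights (Theorem~\ref{thm.dir}). For nonnegative weights and $n\geq4$, condition (A) is necessary and sufficient for unique crossing of $F$ (Theorem~\ref{thm.pos}). In particular the UCC is true for $\chi^2_1$ variables as soon as the largest weight of each vector is repeated. Under (A) there is also at most one crossing when the $p$th powers of the weights are ordered, for exactly the range $p\geq1$ (Theorem~\ref{thm.p}). For a common shape $\alpha<1$ and large $n$ we construct examples with at least $2\lceil1/\alpha\rceil-1$ crossings (Theorem~\ref{thm.counter}). We do not obtain an upper bound in that case.

Three ideas come from Yu (2017): enlarging the majorization order, moving the weights while a crossing point is held fixed, and relating crossings to the modes of mixtures of gamma convolutions. The main new ingredients are two sharp log-concavity results for such mixtures. They allow a short extremal argument in place of Yu's induction on $n$.

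\section{Special cases and counterexamples}
Let $\gamma_{\beta,t}$ be the law, or the density, of $tX$ with $X\sim{\rm gamma}(\beta,1)$. Its Laplace transform is $(1+tz)^{-\beta}$, and it is the unit mass at zero when $t=0$. Put $e_t=\gamma_{1,t}$ and $g_\beta=\gamma_{\beta,1}$, and write $D$ for differentiation in $x$. Comparing transforms gives $(1+tD)(u*e_t)=u$ and, for $s<t$,
\begin{equation}\label{ids}
u*e_s-u*e_t=(t-s)(u*e_s*e_t)',\qquad e_s*e_t=\frac1{t-s}\int_s^te_v*e_v\dd v.
\end{equation}
For a weight vector $\tau$, let $f_\tau$ be the density of $F_\tau$, and set
$$h_i=f_\tau*e_{\tau_i},\qquad \phi_{ij}=f_\tau*e_{\tau_i}*e_{\tau_j}\quad(i<j).$$
In the same way (compare Sz\'ekely and Bakirov 2003; Rinott et al.\ 2012),
\begin{equation}\label{deriv}
\partial F_\tau/\partial\tau_i=-\alpha_ih_i,\qquad h_i-h_j=(\tau_j-\tau_i)\phi_{ij}'.
\end{equation}

Mixtures of the $\phi_{ij}$ therefore govern small changes in the weights. We begin with two special cases.

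\begin{proposition}\label{prop.four}
Let $a\leq b\leq c\leq d$, not all zero, and let $f=e_a*e_b*e_c*e_d$. Call $(s,t)$ admissible if it equals $(a,b)$ or $(c,d)$, or if $b\leq s\leq t\leq c$. Every finite mixture of the densities $f*e_s*e_t$ over admissible pairs is log-concave.
\end{proposition}

\begin{proposition}\label{prop.quarter}
Let $0<c\leq d$ and $f=\gamma_{1/4,c}*e_d$. Every mixture of the densities $f*e_s*e_t$ with $0\leq s\leq c$ and $s\leq t\leq d$ is log-concave.
\end{proposition}

We use the facts that log-concavity is preserved by convolution and by nondegenerate weak limits (Dharmadhikari and Joag-Dev 1988). We also use exponential tilting, which sends $u(x)$ to $e^{-\sigma x}u(x)$. Tilting commutes with convolution and turns $D-\sigma$ into $D$. If $1+\sigma t>0$, it sends $\gamma_{\beta,t}$ to a multiple of $\gamma_{\beta,t/(1+\sigma t)}$, and this change of weights preserves their order and their signs. Below, monotone functions count as unimodal.

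\begin{lemma}\label{lem.tilt}
If all tilts of a continuous density $u$ are unimodal, then $u$ is log-concave.
\end{lemma}
\begin{proof}
Given $x<y$ with $u(x)u(y)>0$, choose the tilt that takes equal values at $x$ and $y$. Unimodality of this tilt says that $\log u$ lies above its chord on $[x,y]$.
\end{proof}

Say that a function $u$ is {\it of type $(+,-)$} if there are no $x<y$ with $u(x)<0<u(y)$. The next lemma is a standard case of variation diminishing (Karlin 1968).

\begin{lemma}\label{lem.scale}
If $u$ is bounded, measurable and of type $(+,-)$, and $T\sim{\rm gamma}(\nu,1)$, then $x\mapsto E\,u(x/T)$ is of type $(+,-)$.
\end{lemma}
\begin{proof}
Let $u\geq0$ to the left of $v_0$ and $u\leq0$ to the right. By reflection assume $v_0\geq0$. The cases $v_0=0$ and $v_0=\infty$ are immediate. Otherwise $E\,u(x/T)\geq0$ for $x\leq0$. For $x>0$ it has the sign of $\int_0^\infty u(v)v^{-\nu-1}e^{x(1/v_0-1/v)}\dd v$, which is nonincreasing in $x$.
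\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.four}]
By taking limits we may assume that $a<b<c<d$, and that $b<s<t<c$ for the pairs of the third kind. Let $M$ and $N=N_{st}$ be the densities of the Dirichlet means with unit shapes and with weights $(a,b,c,d)$ and $(a,b,c,d,s,t)$, respectively. These are B-splines of degrees $2$ and $4$, positive on $(a,d)$ and zero elsewhere (Curry and Schoenberg 1966). The knots of $M$ are simple and those of $N$ are at most double, so $M\in C^1$ and $N\in C^2$. We claim that
\begin{equation}\label{spline}
N_{st}'/M^3\ \mbox{ is nonincreasing on $(a,d)$ for every admissible $(s,t)$.}
\end{equation}

It suffices to check the sign of the derivative at a point that is not a knot. After translating the knots we may take that point to be $0$, with $a<0<d$. Put $\phi=f*e_s*e_t$. If $T_\nu\sim{\rm gamma}(\nu,1)$, then $f(x)=E[T_4^{-1}M(x/T_4)]$ and $\phi(x)=E[T_6^{-1}N(x/T_6)]$. Hence, at $0$,
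$$f=M/3,\qquad f'=M'/6,\qquad \phi'=N'/20,\qquad \phi''=N''/60.$$
With $\ell=f'(0)/f(0)$, we get $N''-3N'M'/M=60(\phi''-2\ell\phi')$ at $0$. So (\ref{spline}) will follow from
\begin{equation}\label{ell}
(D-\ell)^2\phi(0)\leq0.
\end{equation}

If $c<0$, then on $[0,\infty)$ the function $f$ is a multiple of $e^{-x/d}$, and $\phi$ is $e^{-x/d}$ times a polynomial of degree at most one. Thus $\ell=-1/d$ and (\ref{ell}) is an equality. The case $b>0$ is symmetric.

Suppose $b<0<c$. The densities $(1+aD)f$ and $(1+dD)f$ are positive at $0$, so $1+\ell v>0$ for $v\in[a,d]$. Tilting by $\ell$, we may assume $f'(0)=0$, and we must show $\phi''(0)\leq0$. Now $f\in C^2$, and both $(1+aD)(1+bD)f$ and $(1+cD)(1+dD)f$ vanish at $0$. Therefore $f(0)+abf''(0)=0=f(0)+cdf''(0)$, which gives $ab=cd$. For $v>0$, the function $h=f*e_v$ satisfies, at $0$,
$$h+vh'=f,\qquad h'+vh''=0,\qquad h+(a+b)h'+abh''=0.$$
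Solving these equations, and their analogues for $v<0$, gives $(f*e_v)'(0)=f(0)q(v)$, where
$$q(v)=\begin{cases}(v+ab/v-a-b)^{-1},&v>0,\\ (v+cd/v-c-d)^{-1},&v<0.\end{cases}$$
Because $ab=cd$, we have $q(a)=q(b)$ and $q(c)=q(d)$, and $q$ increases on $[b,c]$, with $q(0)=0$. By (\ref{ids}), $(t-s)\phi''(0)=f(0)(q(s)-q(t))\leq0$. This proves (\ref{spline}).

Now let $\phi$ be a mixture as in the statement, and let $N$ be the corresponding mixture of splines. By (\ref{spline}), $N'$ is of type $(+,-)$. So is $\phi'(x)=E\,N'(x/T_4)/20$, by Lemma~\ref{lem.scale}. Thus $\phi$ is unimodal. If $1+\sigma v>0$ on $[a,d]$, then the tilt of $\phi$ by $\sigma$ is a multiple of another such mixture, and is unimodal. For any other $\sigma$, the tilt of $e_a$ or of $e_d$ is monotone on $\mathbb R$, and hence so is the tilt of $\phi$. Lemma~\ref{lem.tilt} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.quarter}]
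We may assume $c<d$. Write $\psi_{st}=f*e_s*e_t$ and fix $x>0$. We shall find one $\sigma$ such that $(D-\sigma)^2\psi_{st}(x)\leq0$ for all the pairs in the statement. Any mixture $\psi$ then satisfies the same inequality, so that $\psi\psi''-\psi'^2\leq-(\psi'-\sigma\psi)^2\leq0$ at $x$, as required.

We first treat $f$ and $\psi_{cd}$. Rescale so that $1/c-1/d=1$. Then $e^{y/d}f(y)$ and $e^{y/d}\psi_{cd}(y)$ are positive multiples of
$$P(y)=\int_0^yg_{1/4}(v)\dd v\quad{\rm and}\quad Q(y)=\int_0^y(y-v)g_{5/4}(v)\dd v.$$
With $(r)_m=r(r+1)\cdots(r+m-1)$ and $r=5/4$, let
$$A=\sum_{m\geq0}\frac{x^m}{(r)_{m+1}},\qquad B=\sum_{m\geq0}\frac{(m+1)x^m}{(r)_{m+2}}.$$
The expansion $\int_0^xg_\beta=\sum_{m\geq1}g_{\beta+m}(x)$ shows that at $x$, with $g=g_{5/4}(x)$,
\begin{align*}
Q&=x^2Bg,& Q'&=xAg,& Q''&=g,\\
P&=(1+xA)g,& P'&=g/(4x),& P''&=-(1+3/(4x))P'.
\end{align*}
If $i+j=m$, then $(r)_{i+1}(r)_{j+1}\leq r\,(r)_{m+1}\leq\frac59(r)_{m+2}$. Comparing coefficients gives $B\leq\frac59A^2$. Put $\zeta=5A/3$ and $\rho=1/(x\zeta)$. Then
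$$(D-\rho)^2Q(x)=g\left(-\frac15+\frac{9B}{25A^2}\right)\leq0.$$
The first two terms of $A$ give $\zeta\geq\frac43+\frac{16}{27}x$. Hence
\begin{align*}
\frac{x\zeta^2}{P'(x)}(D-\rho)^2P(x)&=-\Big(\frac34+x\Big)\zeta^2-2\zeta+4+\frac{12}5x\zeta\\
&=-\Big(\zeta-\frac43\Big)\Big(\frac34\zeta+3\Big)-x\zeta\Big(\zeta-\frac{12}5\Big)\leq-\frac{64}{27}x+\frac{36}{25}x<0.
\end{align*}
Take $\sigma=\rho-1/d$. Since $1+\sigma d>0$, we may tilt by $\sigma$ and so assume that $\sigma=0$, that is, $f''(x)<0$ and $\psi_{cd}''(x)\leq0$.

It remains to show $\psi_{st}''(x)\leq0$ for the other pairs. The function $(1+dD)f=\gamma_{1/4,c}$ is convex on $(0,\infty)$, so $e^{y/d}f''(y)$ is increasing there. Thus $f''<0$ on $(0,x]$. For $v=1/\lambda>0$ we have $\psi_{vv}''=f'*(e_v*e_v)'$, which gives $\psi_{vv}''(x)=\lambda^2e^{-\lambda x}J(\lambda)$ with
$$J(\lambda)=-\int_0^xf'(y)\frac{\partial}{\partial y}\big\{(x-y)e^{\lambda y}\big\}\dd y.$$
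Differentiate in $\lambda$ and integrate by parts, noting that $yf'(y)\to0$ as $y\downarrow0$:
$$J'(\lambda)=\int_0^xf''(y)\,y(x-y)e^{\lambda y}\dd y<0.$$
So, as $v$ increases, $\psi_{vv}''(x)$ can change sign only from $-$ to $+$. By (\ref{ids}), its average over $[c,d]$ is $\psi_{cd}''(x)\leq0$. It is therefore nonpositive for $v\leq c$, and its integral over $[c,t]$ is nonpositive for $c\leq t\leq d$. Another application of (\ref{ids}) finishes the proof.
\end{proof}

The following examples show where the constants in (A) and (B) come from. The case $m=2$ of part (a), with equal shapes, is due to Yu (2017).

\begin{theorem}\label{thm.counter}
{\rm (a)} Suppose $1\leq m\leq n-1$ and the last $m-1$ shapes have sum less than $1$. Then there are positive $\eta\prec\theta$ for which $F_\theta-F_\eta$ has at least $2m-1$ sign changes. For equal shapes one may take $m=\min(n-1,\lceil1/\alpha\rceil)$.

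{\rm (b)} If $n\geq4$ and $\alpha_{n-1}+\alpha_n<5/4$, there are positive $\eta\prec\theta$ with at least three sign changes.

{\rm (c)} If $n\geq4$ and $\alpha_1+\alpha_2=\alpha_{n-1}+\alpha_n<2$, there are real $\eta\prec\theta$ with at least three sign changes.
\end{theorem}
\begin{proof}
Say that an integrable function {\it has $m$ peaks} if there are disjoint intervals $I_1<\cdots<I_{2m-1}$ such that its average over each odd-numbered interval exceeds its averages over the neighboring ones. This property survives small perturbations in the weak topology of measures.

Suppose that, at some $\tau$, a combination $\phi=\sum_ic_i\phi_{i,i+1}$ with $c_i\geq0$ has $m$ peaks. The same is then true at a strictly increasing $\eta$ near $\tau$, which can be chosen positive if $\tau\geq0$. Let ${\bf u}_i$ be the $i$th unit vector divided by $\alpha_i$, and put
$$\theta=\eta+\epsilon\sum_ic_i\frac{{\bf u}_{i+1}-{\bf u}_i}{\eta_{i+1}-\eta_i}.$$
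Then $\eta\prec\theta$. By (\ref{deriv}), the function $\epsilon^{-1}\int_{-\infty}^x(F_\theta-F_\eta)$ is an average of nonnegative combinations of the $\phi_{i,i+1}$ along the segment from $\eta$ to $\theta$. As $\epsilon\downarrow0$ it converges weakly to $\phi$, formed at $\eta$. For small $\epsilon$ it thus has $m$ peaks, and it vanishes at $\pm\infty$, so its derivative has at least $2m-1$ sign changes. It remains to find $\tau$ and $\phi$.

(a) For $r=1,\ldots,m$ we construct $\tau\geq0$ with exactly $r$ positive components, and $\phi=\sum_{i\geq n-r}c_i\phi_{i,i+1}$ with $r$ peaks in $(0,\infty)$. For $r=1$ take $\tau=(0,\ldots,0,1)$ and $\phi=\phi_{n-1,n}$. Suppose this has been done for some $r<m$. Each term of $\phi$ contains a nondegenerate exponential factor, so $\phi(0+)=0$. On the other hand $\phi_{n-r-1,n-r}=f_\tau$, and $f_\tau(0+)=\infty$ because the last $r$ shapes have sum less than $1$. Adding a small multiple of $f_\tau$ to $\phi$ keeps the old peaks and creates a new one near $0$. Now make $\tau_{n-r}$ slightly positive.

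For (b) and (c), let $\beta=\alpha_{n-1}+\alpha_n$. If $\beta\leq1$ then (a) applies with $m=2$, so assume $\beta>1$. It is enough to find a combination $\phi$ with a strict local minimum.

(b) At $\tau=(0,\ldots,0,1,1)$ we have $\phi_{12}=g_\beta$ and $\phi_{n-1,n}=g_{\beta+2}$. So we may take $\phi(x)=x^{\beta-1}(3x_0^2+x^2)e^{-x}$ with $x_0=\beta-1/2$. At $x_0$ we find $(\log\phi)'=0$ and $(\log\phi)''=(5/4-\beta)/x_0^2>0$.

(c) At $\tau=(-1,-1,0,\ldots,0,1,1)$, the function $\phi=\phi_{12}+\phi_{n-1,n}$ is even, with Fourier transform $2(1-\omega^2)(1+\omega^2)^{-\beta-2}$. Hence
$$\phi''(0)=\frac2\pi\int_0^\infty\frac{\omega^4-\omega^2}{(1+\omega^2)^{\beta+2}}\dd\omega=\frac{\Gamma(3/2)\Gamma(\beta-1/2)}{\pi\Gamma(\beta+2)}(2-\beta)>0.\qedhere$$
\end{proof}

\section{Main results and proofs}
\begin{theorem}\label{thm.dir}
Assume {\rm (B)}, which holds in particular if all $\alpha_i\geq1$. For any distinct real vectors $\eta\prec\theta$, each of $H_\theta-H_\eta$ and $F_\theta-F_\eta$ has exactly one sign change, from $+$ to $-$. If $n\geq4$ and $\alpha_1+\alpha_2=\alpha_{n-1}+\alpha_n$, then {\rm (B)} is also necessary for either conclusion.
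\end{theorem}

\begin{theorem}\label{thm.pos}
Assume {\rm (A)}. For any distinct nonnegative vectors $\eta\prec\theta$ there is $x_0>0$ such that $F_\theta>F_\eta$ on $(0,x_0)$ and $F_\theta<F_\eta$ on $(x_0,\infty)$. If $n\geq4$, then {\rm (A)} is also necessary.
\end{theorem}

\begin{corollary}
Let all shapes equal $\alpha>0$, and let $1\leq m\leq n-3$. The UCC holds for all pairs in which the $m$ largest components of each vector are equal if and only if $m\alpha\geq1$ and $(m+1)\alpha\geq5/4$.
\end{corollary}
\begin{proof}
Merge the last $m$ summands into one of shape $m\alpha$ and apply Theorem~\ref{thm.pos}.
\end{proof}

Both theorems rest on the following lemma, which we prove at the end of the section.

\begin{lemma}\label{lem.local}
Let $\tau\neq0$ be increasing.

{\rm (a)} If {\rm (A)} holds and $\tau\geq0$, then every mixture of the densities $f_\tau*e_s*e_t$ with $0\leq s\leq\tau_{n-1}$ and $s\leq t\leq\tau_n$ is log-concave. This includes all mixtures of the $\phi_{ij}$.

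{\rm (b)} If {\rm (B)} holds, then every mixture of the $\phi_{ij}$ is log-concave.
\end{lemma}

We work with a closed relation that contains the V-majorization of Yu (2017).

\begin{definition}
For increasing vectors $\eta$ and $\theta$, call $m$ a {\it valley} if $\eta_i<\theta_i$ for some $i\leq m$ and $\eta_j>\theta_j$ for some $j>m$. Write $\eta\lhd\theta$ if the sums (\ref{Delta}) satisfy $\Delta_m\geq\max(0,\Delta_n)$ at every valley $m$.
\end{definition}

Clearly $\eta\prec\theta$ implies $\eta\lhd\theta$. The relation is closed because a valley of a pair is also a valley of all nearby pairs.

\begin{theorem}\label{thm.global}
Suppose $\eta\lhd\theta$. Assume either {\rm (B)}, or {\rm (A)} with $\eta,\theta\geq0$. Then $F_\theta-F_\eta$ is of type $(+,-)$.
\end{theorem}
\begin{proof}
Add an independent centered normal variable to every sum. It suffices to prove the claim for the resulting distribution functions and then let the variance tend to zero. We keep the same notation. Now $F_\tau(x)$ is smooth in $(\tau,x)$, all densities are positive, and (\ref{deriv}) still holds.

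By Lemma~\ref{lem.local}, each mixture $\phi$ of the $\phi_{ij}$ is log-concave. In fact
\begin{equation}\label{strict}
\phi\phi''<\phi'^2.
\end{equation}
To see this, split the normal variable in two and write $\phi=\psi*\varphi$, with $\psi$ smooth and log-concave and $\varphi$ normal. Then $(\log\phi)''(x)$ is the covariance of $(\log\psi)'(Y)$ and $(\log\varphi)'(x-Y)$, where $Y$ has density proportional to $\psi(y)\varphi(x-y)$. The first function of $Y$ is nonincreasing and nonconstant, and the second is strictly increasing. So the covariance is negative. Since $h_i=(1+\tau_jD)\phi_{ij}$ and $h_j=(1+\tau_iD)\phi_{ij}$, we also get
\begin{equation}\label{wronski}
h_j'h_i-h_jh_i'=(\tau_j-\tau_i)(\phi_{ij}'^2-\phi_{ij}\phi_{ij}'')>0\qquad{\rm if}\ \tau_i<\tau_j.
\end{equation}

Assume $\theta\neq\eta$ and $F_\theta(x)=F_\eta(x)$. We show that $f_\theta(x)<f_\eta(x)$, which proves the theorem. Let $K$ be the set of increasing $\tau$ such that each $\tau_m$ lies between $\eta_m$ and $\theta_m$ (inclusive), $\eta\lhd\tau$, and $F_\tau(x)=F_\eta(x)$. This set is compact and contains $\theta$ and $\eta$. It is enough to show that no $\tau\neq\eta$ maximizes $f_\tau(x)$ over $K$.

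Fix $\tau\in K$ with $\tau\neq\eta$, and put $\delta=\eta-\tau$. As $F_\tau(x)$ is strictly decreasing in each weight, $\delta$ has entries of both signs. Its first nonzero entry is positive, since otherwise there would be a valley with $\Delta_m<0$. Its last nonzero entry is negative, since otherwise there would be a valley with $\Delta_m<\Delta_n$. (Here $\Delta$ refers to the pair $\eta,\tau$.) So we may define
\begin{align*}
j&=\min\{m:\delta_m<0\},& i&=\max\{m<j:\delta_m>0\},\\
k&=\max\{m:\delta_m>0\},& l&=\min\{m>k:\delta_m<0\}.
\end{align*}
Either $(i,j)=(k,l)$ or $i<j<k<l$, and the valleys are the indices $m$ with $j\leq m<k$. We have $\tau_i<\eta_i\leq\eta_{i+1}\leq\tau_{i+1}$, and likewise $\tau_k<\tau_{k+1}$, $\tau_{j-1}<\tau_j$ and $\tau_{l-1}<\tau_l$. With ${\bf u}_m$ again the $m$th unit vector divided by $\alpha_m$, consider the directions
$${\bf v}_1=-{\bf u}_j,\qquad {\bf v}_2={\bf u}_i-{\bf u}_j,\qquad {\bf v}_3={\bf u}_k-{\bf u}_l,\qquad {\bf v}_4={\bf u}_k.$$
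Adding a small nonnegative combination of these to $\tau$ moves it toward $\eta$, keeps it increasing, and leaves the signs of $\delta$ unchanged. At a valley $m$ it decreases neither $\Delta_m$ nor $\Delta_m-\Delta_n$. So all the conditions defining $K$ are preserved, except possibly the last.

Let $\dot F$ and $\dot f$ be the directional derivatives of $F_\tau(x)$ and $f_\tau(x)$. By (\ref{deriv}), $\dot F=h_j>0$ along ${\bf v}_1$ and $\dot F=-h_k<0$ along ${\bf v}_4$. Hence $\dot F=0$ for some direction ${\bf v}$ on the polygonal path ${\bf v}_1{\bf v}_2{\bf v}_3{\bf v}_4$. We claim that $\dot f>0$ along ${\bf v}$. There are three cases, in each of which $0\leq\lambda\leq1$.

(i) ${\bf v}=\lambda{\bf u}_i-{\bf u}_j$. Then $\lambda=h_j/h_i$, and $\dot f=h_j'-\lambda h_i'>0$ by (\ref{wronski}).

(ii) ${\bf v}=\lambda{\bf v}_2+(1-\lambda){\bf v}_3$. By (\ref{deriv}), $\dot F=-\phi'(x)$ and $\dot f=-\phi''(x)$, where
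$$\phi=\lambda(\tau_j-\tau_i)\phi_{ij}+(1-\lambda)(\tau_l-\tau_k)\phi_{kl}.$$
Since $\phi'(x)=0$, inequality (\ref{strict}) gives $\dot f>0$.

(iii) ${\bf v}={\bf u}_k-\lambda{\bf u}_l$. Then $\lambda=h_k/h_l$, and $\dot f=\lambda h_l'-h_k'>0$ by (\ref{wronski}).

Moving from $\tau$ to $\tau+\epsilon{\bf v}$ changes $F_\tau(x)$ by $O(\epsilon^2)$. We can restore its value by adding a nonnegative $O(\epsilon^2)$ multiple of ${\bf v}_1$ or ${\bf v}_4$. For small $\epsilon>0$ the resulting vector lies in $K$, and its density at $x$ is $f_\tau(x)+\epsilon\dot f+O(\epsilon^2)>f_\tau(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.dir}]
The two gamma sums have the same mean. Their variances differ by
$$\sum_{i}\alpha_i(\theta_i^2-\eta_i^2)=\sum_i\alpha_i(\theta_i-\eta_i)^2+2\sum_{m<n}\Delta_m(\eta_{m+1}-\eta_m)>0.$$
So $F_\theta-F_\eta$ takes both signs, and therefore so does $H_\theta-H_\eta$. Theorem~\ref{thm.global} now gives the assertion about $F$.

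Suppose $H_\theta-H_\eta$ is negative at $x$ and positive at some $y>x$. Then $0<H_\eta(x)\leq H_\eta(y)<1$, so neither vector is constant and both $H_\eta$ and $H_\theta$ are continuous. Replace $\theta$ by $\theta+\epsilon({\bf u}_n-{\bf u}_1)$, with $\epsilon>0$ small enough to preserve the signs at $x$ and $y$. Now $\Delta_m>0=\Delta_n$ for all $1\leq m<n$.

Subtracting a common constant from all weights translates $H_\theta$ and $H_\eta$ and does not change $\Delta$. We may thus assume that the largest zero of $H_\theta-H_\eta$ in $(x,y)$ is $0$. Then
$$F_\theta(0)=H_\theta(0)=H_\eta(0)=F_\eta(0)\in(0,1).$$
In both vectors the first weight is negative and the last is positive. As $\alpha_n\geq1$, the densities $f_\theta$ and $f_\eta$ are continuous, and they are positive at $0$. Because $H_\theta\geq H_\eta$ on $[0,y]$ and $\sum_i\alpha_i>1$,
$$F_\theta(z)-F_\eta(z)=E\,(H_\theta-H_\eta)(z/T)\geq-\Pr(T<z/y)=o(z),\qquad z\downarrow0.$$
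Hence $f_\theta(0)\geq f_\eta(0)$. For $\rho<1$ close to $1$ we have $\eta\lhd\rho\theta$, while
$$F_{\rho\theta}(0)=F_\eta(0),\qquad f_{\rho\theta}(0)=f_\theta(0)/\rho>f_\eta(0).$$
So $F_{\rho\theta}-F_\eta$ passes from $-$ to $+$ at $0$, contrary to Theorem~\ref{thm.global}.

For $F$, necessity follows from Theorem~\ref{thm.counter}(a) with $m=2$, its mirror image, and Theorem~\ref{thm.counter}(c). Lemma~\ref{lem.scale} transfers it to $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.pos}]
As above, $F_\theta-F_\eta$ takes both signs and is of type $(+,-)$. We must show that it has only one zero in $(0,\infty)$. If $\eta_i=0$ then $\theta_i=0$, so we may discard such coordinates and assume $\eta_1>0$; at least two coordinates remain. Let $x_0>0$ be a zero.

Increasing $\theta_n$ slightly preserves $\eta\lhd\theta$ and makes the difference negative at $x_0$. By Theorem~\ref{thm.global} and a passage to the limit, $F_\theta\leq F_\eta$ on $(x_0,\infty)$. Next insert a new first coordinate, of shape $1$, with weight $0$ in $\theta$ and a small positive weight in $\eta$. This preserves (A) and $\eta\lhd\theta$, and makes the difference positive at $x_0$. In the limit, $F_\theta\geq F_\eta$ on $(0,x_0)$. Thus the difference would vanish identically between any two zeros. This is impossible, as it is analytic on $(0,\infty)$.

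Necessity follows from Theorem~\ref{thm.counter}(a) and (b).
\end{proof}

{\bf Remark 1.} The crossing of the Dirichlet means can be tangential. With four unit shapes and weights $(-a,-b,b,a)$, where $a\geq b>0$, we have $H(0)=1/2$ and $H'(0)=3/(2(a+b))$. These depend on $a$ and $b$ only through $a+b$.

{\bf Remark 2.} The two sums need not have the same shapes. Represent each by the measure that puts mass $\alpha_i$ at its $i$th weight. Suppose the two measures are distinct, have equal total mass, and are comparable in the convex order. Splitting the gamma variables according to a common refinement gives a pair $\eta\prec\theta$ with common shapes. Theorem~\ref{thm.dir} then applies if the smallest and largest atoms of each measure have mass at least $2$. For nonnegative weights, Theorem~\ref{thm.pos} applies if the largest atom of each has mass at least $5/4$.

The same method handles other normalizations of the weights, such as equal variances ($p=2$ below). Powers of vectors are taken componentwise.

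\begin{theorem}\label{thm.p}
Assume {\rm (A)} and $p\geq1$. If $\eta,\theta\geq0$ and $\eta^p\prec\theta^p$, then $F_\theta-F_\eta$ is of type $(+,-)$. For $0<p<1$ and $n\geq4$ this conclusion fails for some such pair, whatever the shapes.
\end{theorem}
\begin{proof}
Let $p\geq1$. By adding a small constant to all $p$th powers, we may assume that the weights are positive. Repeat the proof of Theorem~\ref{thm.global} in the coordinates $\tau_m^p/p$, forming $\Delta$ from these coordinates. In the directional derivatives, $h_m$ is replaced by $\tau_m^{1-p}h_m$. Cases (i) and (iii) are unaffected.

For case (ii), put $\psi_v=f_\tau*e_v*e_v$. By (\ref{ids}),
$$-\frac{\partial}{\partial v}\big(v^{1-p}f_\tau*e_v\big)=pv^{1-p}\psi_v'+(p-1)v^{-p}\psi_v.$$
Thus $-\dot F=pU'+(p-1)V$ and $-\dot f=pU''+(p-1)V'$, where
$$U=\int w(v)v^{1-p}\psi_v\dd v,\qquad V=\int w(v)v^{-p}\psi_v\dd v,$$
and $w=\lambda1_{[\tau_i,\tau_j]}+(1-\lambda)1_{[\tau_k,\tau_l]}$. The function $w(v)v^{1-p}$ is nonincreasing on $(\tau_{n-1},\tau_n)$. So, by (\ref{ids}), $U$ is a multiple of a mixture covered by Lemma~\ref{lem.local}(a), and it satisfies (\ref{strict}).

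That lemma also shows that $f_\tau$ is log-concave. For $s<t$, apply the identity in (\ref{wronski}) with $f_\tau*e_s$ and then $f_\tau*e_t$ in place of $f_\tau$. This shows that $\psi_s'/\psi_s\leq\psi_t'/\psi_t$. Now $U'/U$ and $V'/V$ are averages of $\psi_v'/\psi_v$, and the weights in the first carry an extra factor $v$. Hence $V'/V\leq U'/U$. When $\dot F=0$ we obtain
$$-\dot f<pU'^2/U+(p-1)V'=(p-1)V\,(V'/V-U'/U)\leq0,$$
as needed.

Now let $0<p<1$. Fix $0<\eta_3<\cdots<\eta_n$ and take $\eta_1=\epsilon$ and $\eta_2=2\epsilon$. In the coordinates $\tau_m^p/p$, move from $\eta$ in the direction $c({\bf u}_2-{\bf u}_1)+{\bf u}_n-{\bf u}_{n-1}$, where $c=\delta/(\eta_2^{1-p}-\eta_1^{1-p})$ and $\delta>0$. This produces vectors $\theta$ with $\eta^p\prec\theta^p$. As $\epsilon\downarrow0$, the directional derivative $\dot F$ converges in $L^1$ to $R-\delta f$. Here $f$ is the density of $\sum_{i\geq3}\eta_iX_i$, and
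$$R=\eta_{n-1}^{1-p}f*e_{\eta_{n-1}}-\eta_n^{1-p}f*e_{\eta_n}.$$
As $x\downarrow0$ we have $R(x)\sim(\eta_{n-1}^{-p}-\eta_n^{-p})\int_0^xf$, which is positive and is $o(f(x))$. For small $\delta$, therefore, $R-\delta f$ is negative near $0$ and positive at some larger point. So, for small $\epsilon$ and $\theta$ close to $\eta$, the function $F_\theta-F_\eta$ is not of type $(+,-)$.
\end{proof}

To deduce Lemma~\ref{lem.local} from the two special cases, we must be able to add gamma factors that are not log-concave, and to transfer shape from one weight to another. For $0<\beta<1$ and $0\leq s/t\leq1$, let $\kappa_{\beta,s,t}$ be the law with Laplace transform $\{(1+sz)/(1+tz)\}^\beta$. Then $\gamma_{\beta,s}*\kappa_{\beta,s,t}=\gamma_{\beta,t}$ and $\kappa_{\beta,0,t}=\gamma_{\beta,t}$. Such laws are classical (see Bondesson 1992). Indeed, if $Y\sim{\rm beta}(\beta,1-\beta)$ and $Z=tY+s(1-Y)$, then $E(1+Zz)^{-1}=(1+tz)^{-\beta}(1+sz)^{\beta-1}$, so that
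$$\Big(\frac{1+sz}{1+tz}\Big)^\beta=E\Big[\frac sZ+\Big(1-\frac sZ\Big)\frac1{1+Zz}\Big].$$
Thus $\kappa_{\beta,s,t}$ is a mixture of exponentials and an atom at zero. In particular it is unimodal.

\begin{lemma}\label{lem.add}
Let $\phi$ be a continuous log-concave density with $\int e^{x/t}\phi(x)\dd x=\infty$. Then $\phi*\kappa_{\beta,s,t}$ is log-concave, and so is $\phi*\gamma_{\beta,t}$ for every $\beta>0$.
\end{lemma}
\begin{proof}
For $\beta\geq1$, $\gamma_{\beta,t}$ is itself log-concave, so we need only consider $\kappa=\kappa_{\beta,s,t}$. Fix $\sigma$. If $e^{-\sigma x}\phi(x)$ is not integrable then, being log-concave, it is monotone. Hence so is the tilt of $\phi*\kappa$.

The remaining values of $\sigma$ form an interval that contains $0$ but not $-1/t$, so they satisfy $1+\sigma t>0$. For these, the tilt of $\kappa$ is a multiple of another law of the same family, and is unimodal. By Ibragimov (1956), the convolution of a log-concave density with a unimodal law is unimodal. Thus every tilt of $\phi*\kappa$ is unimodal, and Lemma~\ref{lem.tilt} applies.
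\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.local}]
By taking limits we may assume that no component of $\tau$ is zero.

(a) Put $c=\tau_{n-1}$ and $d=\tau_n$. With $f=\gamma_{1/4,c}*e_d$ in place of $f_\tau$, the mixture is log-concave by Proposition~\ref{prop.quarter}. We pass from $f$ to $f_\tau$ by successive convolutions. If $\alpha_{n-1}<1/4$, first convolve with $\kappa_{1/4-\alpha_{n-1},c,d}$. This leaves shape $\alpha_{n-1}$ at $c$ and shape $5/4-\alpha_{n-1}\leq\alpha_n$ at $d$. Then add the missing gamma factors, whose weights lie in $(0,d]$. The factor $e_d$ ensures the divergence required in Lemma~\ref{lem.add}, so each step preserves log-concavity.

(b) Put
$$a=\min(\tau_1,0),\quad b=\min(\tau_2,0),\quad c=\max(\tau_{n-1},0),\quad d=\max(\tau_n,0).$$
Each interval $[\tau_i,\tau_j]$ consists of its intersection with $[b,c]$, together possibly with the whole of $[a,b]$ or $[c,d]$, or both. By (\ref{ids}), $e_{\tau_i}*e_{\tau_j}$ is therefore a finite mixture of laws $e_s*e_t$ with $(s,t)$ admissible. With $f=e_a*e_b*e_c*e_d$ in place of $f_\tau$, our mixture is log-concave by Proposition~\ref{prop.four}. It is continuous, because at least two of $a,b,c,d$ are nonzero.

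Those of $a,b,c,d$ that are nonzero are components of $\tau$ with distinct indices. If $b<0$ and $\alpha_2<1$, convolve with $\kappa_{1-\alpha_2,b,a}$. This leaves shape $\alpha_2$ at $b$ and shape $2-\alpha_2\leq\alpha_1$ at $a$. If $c>0$ and $\alpha_{n-1}<1$, convolve likewise with $\kappa_{1-\alpha_{n-1},c,d}$. By (B), what is still missing from $f_\tau$ is a convolution of gamma laws with weights in $[a,d]$. The factors $e_a$ and $e_d$ allow us to apply Lemma~\ref{lem.add} at every step.
\end{proof}

{\bf Remark 3.} Two questions are left open. Condition (B) has been shown to be necessary only when the two end sums are equal. For a common shape $\alpha<1$ we do not determine the largest possible number of crossings; in particular, we do not know whether more than three can occur for $\chi_1^2$ variables.

\end{document}
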